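# A short proof of the supercritical Ten Martini theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Jitomirskaya and You recently proved that an analytic one-frequency Schrödinger operator has Cantor spectrum in the region of positive Lyapunov exponent, for every irrational frequency. We give a short proof. Starting from the two basic theorems of Avila's global theory, it uses a first variation of the Lyapunov exponent, a Wronskian identity and Hopf's lemma. It needs no duality, Kotani theory, reducibility, KAM iteration or localization. The same argument solves the original Ten Martini problem.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and fix an irrational $\alpha$. For continuous $w:\mathbb T\to\mathbb C$, define an operator on $\ell^2(\mathbb Z)$ and its transfer matrix by
$$(H^w_xu)_n=u_{n+1}+u_{n-1}+w(x+n\alpha)u_n,\qquad A^w(x)=\begin{pmatrix}-w(x)&-1\\1&0\end{pmatrix}.$$
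The Lyapunov exponent is
$$\mathcal L(w)=\inf_{n\ge1}\frac1n\int_{\mathbb T}\log\|A^w(x+(n-1)\alpha)\cdots A^w(x)\|\,dx\ \ge0.$$
For analytic $w$, put $\mathcal L_y(w)=\mathcal L(w(\cdot+iy))$.

Throughout, $v:\mathbb T\to\mathbb R$ is real analytic and $\Sigma$ is the spectrum of $H^v_x$, which does not depend on $x\in\mathbb T$. For real $E$, set
$$L(E)=\mathcal L(v-E),\qquad \omega(E)=\frac1{2\pi}\,\partial_y^+\mathcal L_y(v-E)\Big|_{y=0},\qquad \mathcal O=\{E:L(E)>0\}.$$
The number $\omega(E)$ is Avila's *acceleration*. All intervals below are nondegenerate.

**Theorem 1** (Ge–Jitomirskaya–You [GJY2]). *For every real analytic $v$ and every irrational $\alpha$, the compact set $\Sigma\cap\overline{\mathcal O}$ contains no interval, and $\overline{\Sigma\cap\mathcal O}$ is a Cantor set if it is nonempty. In particular, $\Sigma$ is a Cantor set if $L>0$ on $\Sigma$.*

We deduce this from the following statement, which does not assume $L>0$.

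**Theorem 2.** *For every real analytic $v$ and every irrational $\alpha$, the set $\{E:\omega(E)>0\}$ contains no interval.*

*Remark on the statement.* In [GJY2, Theorem 1.1] the Cantor set is printed as $\Sigma\cap\overline{\mathcal O}$, and the theorem is deduced directly from the absence of intervals. To exclude isolated points, the closure must be taken after intersecting with $\Sigma$, as above and as in [GJY1, Theorem 1.2]. Indeed, the literal set $\Sigma\cap\overline{\mathcal O}$ equals $\partial\Sigma$, and the appendix shows that it can have an isolated point. The appendix plays no part in the proofs of Theorems 1 and 2.

### Previous results

For the almost Mathieu operator, Cantor spectrum at all irrational frequencies is the Ten Martini theorem of Avila and Jitomirskaya [AJ]. It followed many partial results, including Puig's [P] for Diophantine frequencies. For general analytic $v$ with $L>0$, Goldstein and Schlag [GS] proved Cantor spectrum for almost every frequency. Ge, Jitomirskaya and You [GJY1] treated all irrational frequencies at Type I energies, which for $L>0$ means $\omega=1$. Li, Xu and Zhou [LXZ] showed that all labelled gaps are open in that supercritical case.

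The only proof of Theorem 1 that I know of is the one in [GJY2]. It builds on the multiplicative Jensen formula [GJYZ] and the symplectic center of the infinite-range dual operator [GJ]. It develops a matrix Kotani theory for that center, proves almost reducibility by renormalization, and runs a KAM scheme with energy selection before returning to the original operator by duality. Han, Schlag and Yang [HSY] have since given a proof without duality. Theirs uses multiscale analysis in finite volume and requires $\alpha$ to be Diophantine.

### What is new

The contribution of this paper is the proof in Section 3. It treats all irrational frequencies and all positive accelerations at once, and it uses only the Green function of the original operator. Irrationality enters through Avila's theorems, the equidistribution of $n\alpha$, and the fact that $e^{2\pi ik\alpha}\ne-1$.

Here is the idea. Let $a$ be the average of the diagonal Green function over the real phase circle, and let $b$ be its average over a circle shifted into the complex domain. Convexity in $y$ gives an inequality between the Lyapunov exponents on the two circles, valid for all nearby potentials. On an interval of constant positive acceleration it is an equality, so its first variation vanishes. This shows that expressions *linear* in the Green function have averages with equal real parts on the two circles. In particular, $\operatorname{Re}a=\operatorname{Re}b$. A Wronskian identity rewrites a certain *quadratic* expression as a linear one, and yields $\operatorname{Re}a^2=\operatorname{Re}b^2$. Hence $|\operatorname{Im}a|=|\operatorname{Im}b|$. But Hopf's lemma gives $\operatorname{Im}a>|\operatorname{Im}b|$.

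Several ingredients have precedents. The comparison with a shifted circle is Avila's [A], and an energy of minimal acceleration is also the starting point of [GJY2, HSY]. The vanishing first variation is an analogue of Kotani's reflectionless identity [K], and it replaces the dual Kotani theory of [GJY2]. The scalar Wronskian is also the source of the contradiction in [P, GJY2].

## 2. Preliminaries

Call $w$ *hyperbolic* if the cocycle $(\alpha,A^w)$ is uniformly hyperbolic. This means that $\mathbb C^2$ has a continuous invariant splitting into a stable and an unstable line, contracted at a uniform exponential rate in forward and backward time respectively. We quote three standard facts.

**(F1)** The hyperbolic $w$ form an open set in the uniform norm, and on this set the splitting and $\mathcal L$ depend continuously on $w$. If $w$ is real and $z\in\mathbb C$, then $w-z$ is hyperbolic if and only if $z\notin\operatorname{spec}H^w_x$ (Johnson's theorem). See [J, DF].

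**(F2)** (Avila [A, Theorems 5 and 6].) Let $w$ be periodic and holomorphic on a strip. Then $y\mapsto\mathcal L_y(w)$ is convex and piecewise affine, with slopes in $2\pi\mathbb Z$. The function $w(\cdot+iy_0)$ is hyperbolic if and only if $\mathcal L_y(w)$ is positive and affine for $y$ near $y_0$.

**(F3)** $\Sigma$ has no isolated points [AS], and $L$ is continuous [BJ]. These are used only in Section 4.

If $w$ is real on $\mathbb T$, then $\mathcal L_y(w)$ is even in $y$, by complex conjugation. As an infimum of continuous functions, $\mathcal L$ is upper semicontinuous.

Also, *if $w(\cdot+iy_0)$ is hyperbolic, then the slope of $\mathcal L_y(w)$ at $y_0$ is locally constant in $w$*, for the uniform norm on a strip around $\operatorname{Im}x=y_0$. Indeed, by (F1) and (F2), for all nearby $w$ the exponent is affine on a fixed interval around $y_0$ and is continuous in $w$. So the slope is continuous in $w$, and it lies in $2\pi\mathbb Z$.

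The next two lemmas are classical; for (4), compare [JM, A]. We include their proofs.

**Lemma 3.** *Let $w$ be hyperbolic. Then each $H^w_x$ is invertible, and $g_n(x)=((H^w_x)^{-1}\delta_0)_n$ satisfies*
$$g_1(x)+g_1(x-\alpha)+w(x)g_0(x)=1,\tag{1}$$
$$g_{n+1}(x)+g_{n-1}(x)+w(x+n\alpha)g_n(x)=0\qquad(n\ge1),\tag{2}$$
$$g_n(x)^2-g_0(x)g_0(x+n\alpha)=p_n(x)g_n(x)\qquad(n\ge0).\tag{3}$$
*Here $(p_n)$ solves $H^w_xp=0$ with $p_0=0$ and $p_1=1$, so $p_n$ is an integer polynomial in the values $w(x+j\alpha)$. Moreover, for continuous $\phi:\mathbb T\to\mathbb C$ and real $t$,*
$$\frac{d}{dt}\mathcal L(w+t\phi)\Big|_{t=0}=\operatorname{Re}\int_{\mathbb T}\phi\,g_0\,dx.\tag{4}$$

*Proof.* Complex line bundles over $\mathbb T$ are trivial. So there is a continuous matrix
$$B(x)=\begin{pmatrix}u^+_0&u^-_0\\u^+_{-1}&u^-_{-1}\end{pmatrix},\qquad\det B=1,$$
whose columns span the stable and the unstable line, in that order. Extend $u^\pm$ to solutions of $H^w_xu=0$. Their Wronskian $u^-_nu^+_{n+1}-u^-_{n+1}u^+_n$ equals $1$.

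The symmetric kernel $G_x(j,k)=u^-_{\min(j,k)}u^+_{\max(j,k)}$ is $O(e^{-c|j-k|})$ by hyperbolicity, and it satisfies $H^w_xG_x(\cdot,k)=\delta_k$. It is therefore the kernel of $(H^w_x)^{-1}$, and $G_x(j+1,k+1)=G_{x+\alpha}(j,k)$. In particular $g_{-1}(x)=g_1(x-\alpha)$, so (1) and (2) are rows of the equation $H^w_xg=\delta_0$. For $n\ge0$ we have
$$g_n(x)=u_0^-u_n^+,\qquad g_0(x+n\alpha)=u_n^-u_n^+,\qquad p_n(x)=u_0^-u_n^+-u_0^+u_n^-,$$
which gives (3).

For (4), write $B(x+\alpha)^{-1}A^w(x)B(x)=\operatorname{diag}(d(x)^{-1},d(x))$. Then
$$B(x+\alpha)^{-1}A^{w+t\phi}(x)B(x)=\operatorname{diag}(d^{-1},d)\,(\mathrm{Id}+tM),\qquad M=B^{-1}\begin{pmatrix}0&0\\\phi&0\end{pmatrix}B,$$
and $M_{22}=\phi u_0^+u_0^-=\phi g_0$. By (F1), the unstable line of this cocycle is spanned by $(\sigma_t(x),1)^{\mathsf T}$, where $\sigma_t\to0$ uniformly as $t\to0$. Hence
$$\mathcal L(w+t\phi)=\int_{\mathbb T}\log\big|d\,(1+tM_{22}+tM_{21}\sigma_t)\big|\,dx=\mathcal L(w)+t\operatorname{Re}\int_{\mathbb T}\phi g_0\,dx+o(t).\qquad\blacksquare$$

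Let $I$ be a bounded open interval and $Q=\{E+is:E\in I,\ 0<s<\varepsilon\}$. Call a holomorphic function $f$ on $Q$ *tame* if $|f(z)|\le C(\operatorname{Im}z)^{-2}$ for some $C$. Say that $f_j\to f$ *tamely* if $f_j\to f$ pointwise and all these functions are tame with the same $C$.

**Lemma 4.** *For tame $f$ and $\chi\in C_c^\infty(I)$, the limit*
$$\beta_\chi(f)=\lim_{s\downarrow0}\int_I\chi(E)f(E+is)\,dE$$
*exists. If $f_j\to f$ tamely, then $\beta_\chi(f_j)\to\beta_\chi(f)$.*

*Proof.* Let $\Phi(s)$ denote the integral. Integration by parts gives $\Phi^{(k)}(s)=(-i)^k\int\chi^{(k)}(E)f(E+is)\,dE$. Thus $s^2|\Phi'''(s)|\le C\|\chi'''\|_{L^1}$. Taylor's formula at $\delta=\varepsilon/2$ and dominated convergence give
$$\lim_{s\downarrow0}\Phi(s)=\Phi(\delta)-\delta\Phi'(\delta)+\frac{\delta^2}2\Phi''(\delta)-\frac12\int_0^\delta s^2\Phi'''(s)\,ds.$$
The right side is continuous under tame convergence, again by dominated convergence. $\blacksquare$

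Call a tame function $f$ *null* if $\operatorname{Re}\beta_\chi(f)=0$ for every real $\chi\in C_c^\infty(I)$. It suffices to check this for $\chi\ge0$. The null functions form a real vector space. It is closed under tame limits, and also under multiplication by $z$, because $\beta_\chi(zf)=\beta_{E\chi}(f)$.

## 3. Proof of Theorem 2

Suppose that $\omega>0$ on an open interval $J$. Since $\omega$ is integer valued, it attains its minimum $m\ge1$ over $J$ at some $E_0\in J$.

### Step 1. An inequality that becomes an equality on an interval

Using (F2), choose $\eta>0$ such that $v$ is holomorphic on $S=\{|\operatorname{Im}x|<3\eta\}$ and
$$\mathcal L_y(v-E_0)=L(E_0)+2\pi m|y|\qquad(|y|\le2\eta).$$
For periodic holomorphic $w$ on $S$, put $\|w\|=\max_{|\operatorname{Im}x|\le2\eta}|w(x)|$. Let $\mathcal R$ be the real algebra of such functions that are real on $\mathbb R$.

By (F2), both functions $v(\cdot\pm i\eta)-E_0$ are hyperbolic. So there is $\varepsilon>0$ with the following property: whenever $\|w-(v-E_0)\|\le3\varepsilon$, both functions $w(\cdot\pm i\eta)$ are hyperbolic and $\mathcal L_y(w)$ has slope $\pm2\pi m$ at $y=\pm\eta$. For all such $w$, convexity gives
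$$\Gamma_\pm(w):=\mathcal L_0(w)-\mathcal L_{\pm\eta}(w)+2\pi m\eta\ \ge\ 0.\tag{5}$$
Equality holds exactly when the slope is $\pm2\pi m$ everywhere between $0$ and $\pm\eta$.

Decrease $\varepsilon$ so that $I=(E_0-\varepsilon,E_0+\varepsilon)\subset J$. Put $Q=I+i(0,\varepsilon)$ and $\gamma_\pm(z)=\Gamma_\pm(v-z)$. These functions are bounded on $Q$, and we claim that
$$\gamma_\pm>0\ \text{ on }Q,\qquad \gamma_\pm(z)\to0\ \text{ as }z\to E\in I.\tag{6}$$

For $z\notin\Sigma$, the function $v-z$ is hyperbolic. Hence the slope of $\mathcal L_y(v-z)$ at $y=0$ is constant on the connected set $\mathbb C\setminus\Sigma$. It vanishes for real $z\notin\Sigma$ by evenness, so it vanishes on $Q$. Since $m\ge1$, this gives $\gamma_\pm>0$ on $Q$.

For $E\in I$, the slope of $\mathcal L_y(v-E)$ is $2\pi\omega(E)\ge2\pi m$ at $0^+$ and is $2\pi m$ at $\eta$. By convexity and evenness, $\gamma_\pm(E)=0$. The limit in (6) follows from (5) and the upper semicontinuity of $\gamma_\pm$.

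### Step 2. The first variation vanishes

Let $z\in Q$. Lemma 3 applies to $v-z$ on each of the circles $\operatorname{Im}x\in\{0,\eta,-\eta\}$. On these circles, write
$$g_n(x,z)=\big((H^v_x-z)^{-1}\delta_0\big)_n.$$
This function is continuous in $x$ and holomorphic in $z$. For a function $F(x,z)$, put
$$[F](z)=\int_0^1F(x,z)\,dx-\int_0^1F(x+i\eta,z)\,dx.$$

*Claim: $[\phi g_0]$ is null for every $\phi\in\mathcal R$.*

We may assume $\|\phi\|\le\varepsilon$. For $t\in[-1,1]$, $z\in Q$ and $x$ on the three circles,
$$\|(H_x^{v+t\phi}-z)^{-1}\|\le C/\operatorname{Im}z.\tag{7}$$
On the real circle this follows from self-adjointness. On the other two circles the operator is invertible for all $(t,z)\in[-1,1]\times\overline Q$, so its inverse is bounded by compactness.

Let $g_0^t$ be the analogue of $g_0$ for the potential $v+t\phi$, and put $f_t=\int_0^1[\phi g_0^{\tau t}]\,d\tau$. By (7), $f_t\to[\phi g_0]$ tamely as $t\to0$. By (5) and (4),
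$$0\le\Gamma_+(v+t\phi-z)=\gamma_+(z)+t\operatorname{Re}f_t(z)\qquad(z\in Q).$$
Set $z=E+is$, integrate against a test function $\chi(E)\ge0$, and let $s\downarrow0$. By (6), we obtain $t\operatorname{Re}\beta_\chi(f_t)\ge0$. Now divide by $|t|$ and let $t\to0$ from each side. Lemma 4 gives $\operatorname{Re}\beta_\chi([\phi g_0])=0$, as claimed.

### Step 3. Linear expressions are null

*Claim: $[Pg_n]$ is null for every polynomial $P\in\mathcal R[z]$ and every $n\ge0$.*

For $n=0$, use Step 2 and multiplication by $z$.

For $n=1$, multiply (1) by $\psi\in\mathcal R$ and integrate over the two circles. Cauchy's theorem gives $[\psi]=0$, so
$$\big[(\psi+\psi(\cdot+\alpha))\,g_1\big]=-\big[\psi\,(v-z)\,g_0\big],$$
which is null. Since $1+e^{2\pi ik\alpha}\ne0$ for all $k\in\mathbb Z$, every real trigonometric polynomial has the form $\psi+\psi(\cdot+\alpha)$ with $\psi\in\mathcal R$. The Fourier series of any $\phi\in\mathcal R$ converges in $\|\cdot\|$. By (7), $[\phi g_1]$ is therefore a tame limit of null functions, and so it is null. Multiplication by $z$ completes this case.

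For $n\ge2$, the recursion (2) gives $g_n\in\mathcal R[z]\,g_0+\mathcal R[z]\,g_1$, with the same coefficients on both circles. This proves the claim.

### Step 4. A quadratic expression is null

Put
$$a(z)=\int_0^1g_0(x,z)\,dx,\qquad b_\pm(z)=\int_0^1g_0(x\pm i\eta,z)\,dx.$$

*Claim: $a^2-b_+^2$ is null.*

Consider
$$F_N(x,z)=\frac1N\sum_{n=0}^{N-1}\Big(g_0(x,z)\,g_0(x+n\alpha,z)-g_n(x,z)^2\Big).$$
By (3), $F_N=-\frac1N\sum_{n<N}p_ng_n$ with $p_n\in\mathcal R[z]$. So $[F_N]$ is null by Step 3.

By (7), $\sum_n|g_n(x,z)|^2\le C^2(\operatorname{Im}z)^{-2}$. Hence $|F_N|\le2C^2(\operatorname{Im}z)^{-2}$, and for fixed $z$ the terms $g_n^2$ contribute $O(1/N)$ to $F_N$. By equidistribution, $\frac1N\sum_{n<N}g_0(x+n\alpha,z)$ converges uniformly in $x$. Its limit is $a(z)$ on the real circle and $b_+(z)$ on the circle $\operatorname{Im}x=\eta$. Thus $[F_N]\to a^2-b_+^2$ tamely, which proves the claim.

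### Step 5. The contradiction

Write $z=E+is$. Formula (4), with $\phi=-1$ and with $\phi=-i$, gives
$$a-b_\pm=-\partial_E\gamma_\pm+i\,\partial_s\gamma_\pm\qquad\text{on }Q.\tag{8}$$
The left side is holomorphic, so $\gamma_\pm$ is harmonic. By (6) and Schwarz reflection, $\gamma_\pm$ extends harmonically across $I$ and vanishes there. It is positive on $Q$, so Hopf's lemma gives
$$\rho_\pm:=\partial_s\gamma_\pm>0\qquad\text{on }I.$$

The functions $b_\pm$ are holomorphic near $I$, by the choice of $\varepsilon$. They satisfy $b_-=\overline{b_+}$ on $I$, because $v(\bar x)=\overline{v(x)}$. By (8), $a$ also extends holomorphically across $I$, and $a-b_\pm=i\rho_\pm$ there. So, on $I$,
$$\operatorname{Re}a=\operatorname{Re}b_+,\qquad \operatorname{Im}a-\operatorname{Im}b_+=\rho_+,\qquad \operatorname{Im}a+\operatorname{Im}b_+=\rho_-.$$
Therefore
$$\operatorname{Re}(a^2-b_+^2)=(\operatorname{Im}b_+)^2-(\operatorname{Im}a)^2=-\rho_+\rho_-<0\qquad\text{on }I.$$
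This contradicts Step 4 and proves Theorem 2. $\blacksquare$

## 4. Cantor spectrum

*Proof of Theorem 1.* Let $E\in\Sigma\cap\mathcal O$. By evenness and convexity, $\omega(E)\ge0$. If $\omega(E)=0$, then $\mathcal L_y(v-E)$ is a positive constant for $y$ near $0$. By (F2), $v-E$ is then hyperbolic, contrary to (F1). So $\omega>0$ on $\Sigma\cap\mathcal O$, and by Theorem 2 this set contains no interval.

By (F3), $\mathcal O$ is open. An open interval contained in $\Sigma\cap\overline{\mathcal O}$ would meet $\mathcal O$, and so would have a subinterval contained in $\Sigma\cap\mathcal O$. Hence $\Sigma\cap\overline{\mathcal O}$ contains no interval, and neither does its compact subset $\overline{\Sigma\cap\mathcal O}$.

Finally, $\Sigma$ has no isolated points and $\mathcal O$ is open. So neither $\Sigma\cap\mathcal O$ nor its closure has isolated points. $\blacksquare$

**Corollary 5** (the Ten Martini theorem [AJ]). *For $v(x)=2\lambda\cos2\pi x$ with real $\lambda\ne0$, and every irrational $\alpha$, the spectrum $\Sigma_\lambda$ is a Cantor set.*

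*Proof.* Shifting $x$ by $1/2$, we may assume $\lambda>0$. By the classical Aubry duality $\Sigma_\lambda=\lambda\Sigma_{1/\lambda}$ [AS], we may assume $\lambda\ge1$. Let $E\in\Sigma_\lambda$. If $L(E)>0$, then $\omega(E)>0$ as above. If $L(E)=0$, then Herman's bound $\mathcal L_y(v-E)\ge\log\lambda+2\pi|y|$ [H] gives $\omega(E)\ge1$. Now apply Theorem 2 and (F3). $\blacksquare$

## Appendix. The placement of the closure in Theorem 1

This appendix only justifies the remark in Section 1. Since $\mathcal O\supset\mathbb R\setminus\Sigma$, we have $\partial\Sigma\subset\Sigma\cap\overline{\mathcal O}$. By Theorem 1, the interior of $\Sigma$ does not meet $\overline{\mathcal O}$. Hence $\Sigma\cap\overline{\mathcal O}=\partial\Sigma$.

Argentieri and Avila have announced analytic potentials whose spectra contain intervals, as reported in [GJY2]. We need an interval that reaches a spectral edge, so we give a direct construction.

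**Proposition 6.** *Let $\alpha=(\sqrt5-1)/2$. There is a nonconstant real analytic $v$ such that $\Sigma$ contains an interval ending at $\max\Sigma$. Thus $\max\Sigma$ is an isolated point of $\Sigma\cap\overline{\mathcal O}$.*

*Proof.* Let $D_r=\{\mu\in\mathbb C:|\mu|<r\}$. We work in the real Banach algebra of series $f(x,\mu)=\sum_kf_k(\mu)e^{2\pi ikx}$ that are real for real $x,\mu$, have coefficients holomorphic on $D_r$, and satisfy
$$\|f\|_r=\sum_ke^{r|k|}\sup_{D_r}|f_k|<\infty.$$
Write $f^\pm(x,\mu)=f(x\pm\alpha,\mu)$. We seek $\ell(\mu)$, $h(x,\mu)$ and $v(x)$ for which the error
$$\mathcal E=e^{\theta}+e^{-\theta^-}+v-2\cosh\mu,\qquad\text{where }\theta=\ell+h^+-h,$$
vanishes. We use Newton's method, starting from $r_0=1/20$, $\ell=\mu$, $h=0$ and $v=2\kappa\cos2\pi x$, with $\kappa>0$ small. The initial error is $O(\kappa)$.

*One step.* Suppose that $0<2\delta<r\le r_0$, that $\|\mathcal E\|_r\le\delta$, and that
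$$\|h\|_r,\quad\|\ell-\mu\|_r,\quad\|\ell'-1\|_r\ \le\ 1/100.\tag{9}$$
Below, $C$ denotes absolute constants. On $D_r$, the function $\Lambda=e^{2\ell}$ satisfies $|\Lambda-1|<1$ and $|\Lambda'-2|<1$. Thus $|\Lambda(\mu)-\Lambda(\mu')|\ge|\mu-\mu'|$.

Let $K$ be the set of $k\in\mathbb Z$ such that $\Lambda(\mu_k)=e^{-2\pi ik\alpha}$ for some, necessarily unique, $\mu_k\in D_r$. Then $K=-K$ and $\mu_{-k}=\overline{\mu_k}$. Also $\pm1\notin K$, since $|e^{2\pi i\alpha}-1|>1$. The map
$$\Pi f=\sum_{k\in K}f_k(\mu_k)e^{2\pi ikx}$$
is a projection of norm at most one, and its range consists of functions of $x$ alone. Since $\|e^{2h}-1\|_r\le1/2$, a Neumann series gives $\dot v\in\operatorname{ran}\Pi$ with $\|\dot v\|_r\le3\|\mathcal E\|_r$ such that $f:=e^{2h}(\dot v+\mathcal E)$ satisfies $\Pi f=0$. Define $q$ by its coefficients
$$q_k=-\frac{e^{\ell}f_k}{\Lambda-e^{-2\pi ik\alpha}}.$$

Let $\mu\in D_{r-\delta}$. If $k\in K$, then $f_k(\mu_k)=0$, so the singularity of $q_k$ is removable. The Schwarz lemma also gives $|f_k(\mu)|\le2\delta^{-1}|\mu-\mu_k|\sup_{D_r}|f_k|$. If $k\notin K$, the denominator has modulus at least $\delta$, because $\Lambda(D_r)$ contains the open disc of radius $\delta$ about $\Lambda(\mu)$. Hence $\|q\|_{r-\delta}\le C\delta^{-1}\|\mathcal E\|_r$.

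By construction, $e^\ell q-e^{-\ell}q^-=-f$. So $\dot\theta=e^{-h-h^+}q$ solves the linearized equation
$$e^\theta\dot\theta-e^{-\theta^-}\dot\theta^-+\dot v=-\mathcal E.$$
Since $|e^{2\pi ik\alpha}-1|\ge1/(C|k|)$ for $k\ne0$, we can write $\dot\theta=\dot\ell+\dot h^+-\dot h$, where $\dot\ell$ is the mean of $\dot\theta$ in $x$. The norms $\|\cdot\|_{r-2\delta}$ of $\dot h$, $\dot\ell$ and $\dot\ell'$ are at most $C\delta^{-2}\|\mathcal E\|_r$. After adding $(\dot\ell,\dot h,\dot v)$ to $(\ell,h,v)$, the new error is
$$e^\theta(e^{\dot\theta}-1-\dot\theta)+e^{-\theta^-}(e^{-\dot\theta^-}-1+\dot\theta^-).$$
Its norm $\|\cdot\|_{r-2\delta}$ is at most $C\delta^{-2}\|\mathcal E\|_r^2$.

*Convergence.* At step $j\ge0$, take $\delta=2^{-j-3}r_0$. The norms $\varepsilon_j$ of the errors satisfy $\varepsilon_{j+1}\le C4^j\varepsilon_j^2$. For small $\kappa$, induction gives $\varepsilon_j\le8^{-j}\varepsilon_0$. The corrections then sum to $O(\kappa)$, so the hypotheses of the step persist. In the limit, $\mathcal E=0$ and (9) holds with $r=r_0/2$. The limit $v$ is real analytic. It is nonconstant because its Fourier coefficients at $\pm1$ remain equal to $\kappa$.

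*The spectrum.* The equation $\mathcal E=0$ says that $\psi_n=e^{n\ell(\mu)+h(n\alpha,\mu)}$ solves $H^v_0\psi=(2\cosh\mu)\psi$. By (9), $\ell$ has a real zero $\mu_*$ and a local holomorphic inverse $\mu(\cdot)$ with $\mu(0)=\mu_*$.

For small real $t$, the solution $\psi$ at $\mu(it)$ is bounded, so $2\cosh\mu(it)\in\Sigma$. This is a nonconstant continuous function of $t$. Hence $\Sigma$ contains an interval that contains $E_*=2\cosh\mu_*$. At $\mu_*$ the solution $\psi$ is positive. Schur's test with weight $\psi$, applied to the entrywise nonnegative matrix $H^v_0+\max_{\mathbb T}|v|$, gives $\Sigma\subset(-\infty,E_*]$. $\blacksquare$
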